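\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\upto}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Computing Absolutely Poisson Generic Numbers\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number is \emph{Poisson generic} in base $b$ if the number of
occurrences of a random string of length $k$ among its first $\lambda b^k$
digits has, as $k\to\infty$, the Poisson law of mean $\lambda$, for every
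$\lambda>0$. Almost all numbers have this strong form of normality, but no
efficiently computable example has been known in any base. We give a
deterministic algorithm that writes, in $n\polylog(n)$ steps, the first $n$
bits of a number $x$ that is Poisson generic in every integer base. In every
base the orbit $(b^t x \bmod 1)$ also has Poissonian correlations of all
orders. The algorithm diagonalizes against martingales that keep dictionaries
of the strings seen so far in each base. For a single base we also give a
closed-form example whose $n$th digit is computable in $\polylog(n)$ steps.
\end{abstract}

\noindent{\bf Keywords:} algorithms, martingales, normal numbers, pair
correlation, Poisson genericity

\section{Introduction}

Borel's notion of normality \cite{Borel} tests a digit sequence on strings of
fixed length, each of which is expected to occur very often. Rudnick proposed
testing it on strings so long that each is expected to occur only a bounded
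number of times. Let $S$ be a sequence of base-$b$ digits, indexed from $0$.
For a finite union $E\subseteq[0,\infty)$ of bounded intervals and a string
$w$ of length $k$, let $X_{k,E}(w)$ be the number of positions $t$, with
$t/b^k\in E$, at which an occurrence of $w$ in $S$ begins. We call $S$
\emph{Poisson generic} if
\begin{equation}\label{eq:pg}
\lim_{k\to\infty}\frac{\#\{w : |w|=k,\ X_{k,E}(w)=i\}}{b^k}
 = e^{-|E|}\frac{|E|^i}{i!}
\end{equation}
for all such $E$ and all $i\ge0$, where $|E|$ is Lebesgue measure. Rudnick's
definition asks this only for $E=[0,\lambda)$. The stronger form used here
says, by a theorem of Kallenberg \cite{Kall}, that the rescaled occurrences of
a random string converge to a Poisson point process. A real number is
\emph{absolutely Poisson generic} if its expansion in every base $b\ge2$ is
Poisson generic.

Peres and Weiss proved that almost every sequence is Poisson generic, that
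every Poisson generic sequence is normal, and that Champernowne's sequence is
not Poisson generic (see \cite{Weiss,ABM,BS}). This left the problem of giving
an explicit example. There have been two partial solutions. \'Alvarez, Becher,
and Mereb \cite{ABM} showed that computable examples exist and that all
Martin-L\"of random sequences are Poisson generic. Their construction gives no
polynomial time bound. Becher and Sac Himelfarb \cite{BS} constructed an
explicit sequence that satisfies (\ref{eq:pg}) for $E=[0,\lambda)$ with one
prescribed value of $\lambda$, where $\lambda\le\ln2$ if $b=2$. As far as we
know, no polynomial-time construction of a Poisson generic sequence has been
given, even in one base.

A parallel problem concerns the orbit $x_t=b^tx\bmod1$. This orbit has
\emph{Poissonian correlations of order $r$} if, for all bounded intervals
$J_2,\dots,J_r$,
\begin{equation}\label{eq:corr}
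\frac1N\,\#\left\{(t_1,\dots,t_r) :
\begin{array}{l} 0\le t_1,\dots,t_r<N \text{ distinct},\\
N(x_{t_i}-x_{t_1})\in J_i+N\Z \text{ for } 2\le i\le r\end{array}\right\}
\longrightarrow\prod_{i=2}^r|J_i|
\end{equation}
as $N\to\infty$. Rudnick and Zaharescu \cite{RZ} proved that almost every $x$
has this property for all $r$. Several standard normal numbers fail it already
for $r=2$, including those of Champernowne \cite{PS}, Stoneham \cite{LS}, and
Levin \cite{BCM}. We know of no earlier explicit $x$ that satisfies it for
$r=2$.

Here we solve both problems, in all bases at once. We compute an absolutely
Poisson generic number $x$ whose orbit in each base has Poissonian
correlations of every order. Its first $n$ bits are produced in $n\polylog(n)$
steps, which is nearly linear time in the sense of Gurevich and Shelah
\cite{GS}. This time bound was known for absolute normality, through the work
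of Lutz and Mayordomo \cite{LM}, who improved the nearly quadratic bound of
Becher, Heiber, and Slaman \cite{BHS}. For a reader who takes ``explicit'' to
mean a formula, we also give a Poisson generic sequence in any one base by a
concatenation in the manner of Champernowne.

The plan of our algorithm is that of \cite{LM}. In each base, one bets using a
tree that records the past, as in Feder's Lempel-Ziv gambler \cite{Feder}. One
then converts these martingales to base 2 and chooses each bit so that their
weighted sum does not grow. What is new is the martingales. They must detect
errors in the statistics of strings that occur only a few times, that overlap
each other, and whose multiplicities have no bound given in advance. Our
martingales bet on the squared error in the number of $r$-fold coincidences.
The resulting bound on that number limits the size of the next bet, and this
allows an induction on $r$. We prove the base change that we need in full,
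including the cost of converting digits while they are being chosen.

Section \ref{sec:dict} defines the dictionary martingales. Section
\ref{sec:stat} shows that a sequence on which they win little has Poisson
statistics. Section \ref{sec:base} converts them to base 2. Section
\ref{sec:main} gives the algorithm and the main theorem. Section
\ref{sec:formula} gives the formula for one base, and Section \ref{sec:open}
states an open problem.

Running times refer to a RAM with logarithmic cost. We use the fact that
$n$-bit integers can be multiplied in time $n\polylog(n)$ \cite{SS}, and its
standard consequences for division and radix conversion. Each occurrence of
$\poly$ denotes a fixed polynomial, independent of the base.

\section{Dictionary Martingales}\label{sec:dict}

Let $\Sigma_b=\{0,\dots,b-1\}$. We write $S\upto n$ for the first $n$ digits
of $S$, and $(c)_m=c(c-1)\cdots(c-m+1)$. A \emph{base-$b$ martingale} is a
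function $d:\Sigma_b^*\to[0,\infty)$ such that $d(w)$ is the average of the
values $d(wa)$, $a\in\Sigma_b$, for every $w$.

A \emph{test} is a pair $(\delta,E)$, where
$\delta=(\delta_1,\dots,\delta_r)$ is a tuple of $r\ge2$ nonnegative integers
and $E\subseteq[0,\infty)$ is a finite union of intervals $[p,q)$ with rational
endpoints. Fix an injective numbering of the tests by positive integers that
can be decoded in polynomial time. We require the number of a test to exceed
$r$, each $\delta_i$, and the numerator and denominator of each endpoint.

For the rest of this section fix a base $b\ge2$, a \emph{scale}
$k\ge\max\{b,16\}$, and a test $(\delta,E)$ whose number is at most $k$. Put
\[
Q=b^k,\qquad H=\lfloor Q/k^{11}\rfloor,\qquad V=Q^2/k^{10},\qquad
s_k=2^{\lceil\sqrt k\,\rceil},
\]
and note that $s_k\ge k$. We identify a string of length $k$ with the residue
modulo $Q$ that it represents in base $b$.

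Given $S\in\Sigma_b^\infty$, the \emph{window} $v_t$ is the string of length
$k$ that begins at position $t$. Position $t$ is \emph{active} if $t/Q\in E$.
All active positions are less than $kQ$. Let $\tau(N)$ be the number of active
$t<N$. The \emph{dictionary} at time $N$ is the table
\[
c_N(w)=\#\{t<N : t\text{ is active and }v_t=w\}.
\]
We want to control the number $T_\delta(N)$ of tuples $(w,t_1,\dots,t_r)$ in
which $w\in\Z/Q\Z$, the $t_i$ are distinct active positions less than $N$, and
$v_{t_i}=w+\delta_i$ for all $i$. If $m(a)$ entries of $\delta$ are equal to
$a$, then
\[
T_\delta(N)=\sum_w F_\delta(c_N,w),\qquad\text{where}\quad
F_\delta(c,w)=\prod_a\big(c(w+a)\big)_{m(a)}.
\]
We also use this notation for tuples of length 1, for which
$T_\delta(N)=\tau(N)$. Let $\delta^{(i)}$ be $\delta$ with its $i$th entry
deleted, and let
\[
G(c,v)=\sum_{i=1}^r F_{\delta^{(i)}}(c,v-\delta_i).
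\]

\begin{observation}\label{obs:G}\leavevmode
\begin{enumerate}
\item If $t$ is active, then $T_\delta(t+1)-T_\delta(t)=G(c_t,v_t)$.
\item $\sum_v G(c_N,v)=\sum_{i=1}^r T_{\delta^{(i)}}(N)$.
\item $G(c,v)\le r(\max c)^{r-1}$, and $G(c,v)$ depends only on the entries
$c(v+a)$ with $|a|<k$.
\end{enumerate}
\end{observation}

Part 1 follows by classifying the new tuples according to the index $i$ for
which $t_i=t$. The other parts are immediate.

Suppose that a gambler has read $S\upto t$, where $t\ge k$, and wants to bet on
the window $v_t$. The gambler knows $c_{t-k+1}$ but not $c_t$, since the
preceding $k-1$ windows overlap $v_t$. However, each possible value $v$ of
$v_t$ determines the table $c_t$. Call this table $c_t^v$, and define
\[
g_t(v)=\min\{H,G(c_t^v,v)\},\qquad h_t(v)=\min\{H,G(c_{t-k+1},v)\}.
\]
Both functions are determined by $S\upto t$. We will bet on $g_t$ and store
$h_t$.

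\begin{lemma}\label{lem:overlap}
The functions $g_t$ and $h_t$ agree outside a set of at most $4k^2$ strings.
This set can be listed in $\poly(k)$ time from the last $k$ digits of
$S\upto t$.
\end{lemma}

\begin{proof}
For $1\le j<k$, let $u_j$ be the integer represented by the last $j$ digits of
$S\upto t$. If $v_t=v$, with $0\le v<Q$, then
$v_{t-j}=u_jb^{k-j}+\lfloor v/b^j\rfloor$. By Observation \ref{obs:G}, we have
$g_t(v)=h_t(v)$ unless
\[
v-\lfloor v/b^j\rfloor\equiv u_jb^{k-j}+a\pmod Q
\]
for some $1\le j<k$ and $|a|<k$. The left side is a nondecreasing function of
$v$ with values in $[0,Q)$, and it takes each value at most twice. Hence each
pair $(j,a)$ yields at most two strings $v$, and binary search finds them.
\end{proof}

Let $\bar g_t$ and $\sigma_t^2$ be the mean and variance of $g_t(v)$ for a
uniformly random $v$. Since $0\le g_t\le H$, we have $\sigma_t^2\le H\bar g_t$.

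\begin{construction}\label{con:dict}
For $0\le\rho<k$, the \emph{dictionary martingale} $d=d_{b,k,\delta,E,\rho}$
is defined as follows. It keeps two numbers $M$ and $U$, both initially $0$.
It is offered a \emph{round} at each active position $t\ge s_k$ with
$t\equiv\rho\pmod k$. If
\[
|M|>Q/k^2\qquad\text{or}\qquad U+\sigma_t^2>V,
\]
it declines this round and all later ones. Otherwise it plays the round by
reading the $k$ digits of $v_t$ and then setting
\[
M\leftarrow M+g_t(v_t)-\bar g_t,\qquad U\leftarrow U+\sigma_t^2 .
\]
Between rounds the value of $d$ is
\begin{equation}\label{eq:cap}
1+\frac{M^2-U}{V}.
\end{equation}
During a round, its value is the average of the values that (\ref{eq:cap})
would have at the end of the round, taken over all completions of the part of
$v_t$ read so far.
\end{construction}

\begin{lemma}\label{lem:basic}
The function $d$ is a base-$b$ martingale with $0\le d\le1+k^{10}$. It equals
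$1$ on strings of length at most $s_k$, and it depends only on the first
$kQ+k$ digits. Write $d(S)$ for its final value along $S$. If $|M|>Q/k^2$
after some round along $S$, then $d(S)>k^6$.
\end{lemma}

\begin{proof}
The rounds occupy disjoint sets of positions. The average over $v$ of
$(M+g_t(v)-\bar g_t)^2-(U+\sigma_t^2)$ is $M^2-U$, so $d$ has the averaging
property. We always have $0\le U\le V$ and $|M|\le Q/k^2+H\le Q$, which gives
the bounds on $d$. Rounds begin only at positions in $[s_k,kQ)$. If
$|M|>Q/k^2$ after a round, then no further round is played, and
$d(S)\ge M^2/V>k^6$.
\end{proof}

Our algorithm will follow several continuations of the same string, so we need
to extend a computation without destroying it.

\begin{lemma}\label{lem:state}
Each string $w$ can be represented by a \emph{state} such that the following
tasks take $\poly(k)$ operations on pointers and bits: creating the state of
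the empty string, computing $d(w)$ exactly from the state of $w$, and
computing the state of $wa$ from $a$ and the state of $w$. The last task
leaves the state of $w$ intact.
\end{lemma}

\begin{proof}
Let $t=|w|$. Nothing needs updating once $t>kQ+k$. The state contains $t$, the
last $2k$ digits, $M$, $U$, a flag for having declined a round, and two
$b$-ary trees of depth $k$. The leaves of these trees hold the nonzero values
of $c_{t-k+1}$ and of $h_t$, respectively. Both trees are empty for $t<k$,
because $r\ge2$. Each node of the second tree also holds the sum, and the sum
of the squares, of the values below it.

A new digit changes at most one entry of the dictionary. By Observation
\ref{obs:G}, it therefore changes at most $2k$ values of $h_t$, each of which
can be recomputed from at most $2k$ dictionary entries. We make the changes by
copying the affected paths from the root, as in \cite{DSST}, so that the old
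trees remain available.

When a round begins at $t$, we save a pointer to the tree for $h_t$, list the
strings of Lemma \ref{lem:overlap}, and evaluate $g_t$ on them directly. For
any string $u$ with $|u|\le k$, the sums of $g_t(v)$ and of $g_t(v)^2$ over the
extensions $v$ of $u$ are then obtained by reading one node and correcting for
the listed strings. These sums determine $\bar g_t$, $\sigma_t^2$, and the
values of $d$ during the round. The numbers $QM$ and $Q^2U$ are integers, and
all numbers involved have $\poly(k)$ bits.
\end{proof}

\section{Poisson Statistics}\label{sec:stat}

Say that $S\in\Sigma_b^\infty$ \emph{resists} the dictionary martingales if
there is a constant $C$ such that $d(S)\le Ck^5$ for every dictionary
martingale $d$ of base $b$, where $k$ is the scale of $d$. In this section we
show that such a sequence has all the statistics described in the
introduction.

\begin{theorem}\label{thm:count}
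If $S$ resists the dictionary martingales, then for every test $(\delta,E)$
with $\delta$ of length $r$,
\begin{equation}\label{eq:count}
T_\delta(N)=Q\left(\frac{\tau(N)}{Q}\right)^{r}+O(Q/k)
\end{equation}
as $k\to\infty$, uniformly in $N\ge0$.
\end{theorem}

\begin{proof}
Fix $E$. We use induction on $r$, starting from the case $r=1$, in which
(\ref{eq:count}) holds without error. Let $r\ge2$ and fix $\delta$. Implied
constants may depend on $b$, $C$, $E$, and $\delta$, and $k$ is assumed to be
large in terms of these. Note that $\tau(N)\le|E|Q+O(1)$.

Let $\mathbf 0$ be the tuple of $r$ zeros, and let $B=|E|^r+1$. Let $N_0$ be
the largest $N\le kQ$ such that $T_{\mathbf0}(N)\le BQ$. This number does not
depend on $\delta$.

\begin{claim}\label{cl:mean}
If $t$ is active and $s_k\le t\le N_0$, then
\[
g_t(v_t)=T_\delta(t+1)-T_\delta(t)\qquad\text{and}\qquad
\bar g_t=r\left(\frac{\tau(t)}Q\right)^{r-1}+O(1/k).
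\]
\end{claim}

Indeed, $\sum_w(c_t(w))_r=T_{\mathbf0}(t)\le BQ$, so
$\max c_t\le(BQ)^{1/r}+r$. By Observation \ref{obs:G}, all values of
$G(c_t,\cdot)$ and $G(c_{t-k+1},\cdot)$ are $O(Q^{1-1/r})$, hence less than
$H$. So the truncation at $H$ affects neither $g_t(v_t)$ nor any value of
$h_t$. This gives the first equation. With Lemma \ref{lem:overlap}, it also
gives
\[
\bar g_t=\frac1Q\sum_{i=1}^rT_{\delta^{(i)}}(t-k+1)+O(k^2H/Q).
\]
The second equation now follows from the induction hypothesis, since
$\tau(t)-\tau(t-k+1)\le k$.

\begin{claim}\label{cl:play}
Each of the $k$ martingales $d_{b,k,\delta,E,\rho}$ plays every round offered
at a position $t\le N_0$, and has $|M|\le Q/k^2$ after each of these rounds.
\end{claim}

If $|M|>Q/k^2$ after any round, then Lemma \ref{lem:basic} gives
$k^6<d(S)\le Ck^5$, which is false for large $k$. By Claim \ref{cl:mean}, the
sum of $\sigma_t^2\le H\bar g_t$ over all active $t\in[s_k,N_0]$ is
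$O(HQ)=O(Q^2/k^{11})$, which is less than $V$. Thus neither reason for
declining a round can arise. This proves Claim \ref{cl:play}.

Now let $s_k\le N\le N_0+1$. For each $\rho$, take the value of $M$ after the
rounds at positions $t<N$, and add these $k$ values. By the two claims,
\[
\Big|\,T_\delta(N)-T_\delta(s_k)
 -\sum_{\substack{s_k\le t<N\\ t\text{ active}}}\bar g_t\,\Big|\le Q/k .
\]
Here $T_\delta(s_k)\le s_k^r=O(Q/k)$. As $t$ runs over the active positions in
the sum, $\tau(t)$ runs over the integers from $\tau(s_k)$ to $\tau(N)-1$. By
Claim \ref{cl:mean}, the sum is therefore $Q(\tau(N)/Q)^r+O(Q/k)$. This proves
(\ref{eq:count}) for $s_k\le N\le N_0+1$. For $N<s_k$ both $T_\delta(N)$ and
the main term are $O(Q/k)$.

Finally, apply what we have proved to $\delta=\mathbf0$. It gives
$T_{\mathbf0}(N_0+1)\le(|E|^r+o(1))Q\le BQ$, so $N_0=kQ$ by the maximality of
$N_0$. There are no active positions beyond this point, so (\ref{eq:count})
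holds for all $N$.
\end{proof}

We will use the method of moments in the following form. If the $r$th
factorial moments of a sequence of nonnegative integer-valued random variables
converge to $\lambda^r$ for every $r\ge1$, then the variables converge in
distribution to the Poisson law of mean $\lambda$.

\begin{corollary}\label{cor:pg}
If $S$ resists the dictionary martingales, then $S$ is Poisson generic.
\end{corollary}

\begin{proof}
First let $E$ be as in the definition of a test. For uniformly random $w$, the
$r$th factorial moment of $X_{k,E}(w)$ is $T_{\mathbf0}(kQ)/Q$, where
$\mathbf0$ has length $r$. This tends to $|E|^r$ by Theorem \ref{thm:count},
so (\ref{eq:pg}) holds. A general $E$ differs from such a set by finitely many
intervals of arbitrarily small total length $\epsilon$. Passing from one set
to the other changes $X_{k,E}(w)$ for at most $\epsilon Q+O(1)$ strings $w$.
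Hence (\ref{eq:pg}) holds for $E$ as well.
\end{proof}

An eventually periodic sequence has a bounded number of distinct windows of
each length, so it is not Poisson generic. A sequence that resists the
dictionary martingales is therefore the unique base-$b$ expansion of an
irrational number.

\begin{corollary}\label{cor:corr}
If the base-$b$ expansion of $x$ resists the dictionary martingales, then
$x_t=b^tx\bmod1$ has Poissonian correlations of all orders. Moreover, for each
$s>0$, the fraction of the $N$ circular gaps between $x_0,\dots,x_{N-1}$ that
exceed $s/N$ tends to $e^{-s}$.
\end{corollary}

\begin{proof}
Fix $r$, $J_2,\dots,J_r$, and an integer $L\ge1$. Given $N$, choose $k$ so
that $\mu=Q/N$ lies in $[L,bL)$. Take $E=[0,1)$, so that $\tau(N)=N$. The
condition in (\ref{eq:corr}) is $Q(x_{t_i}-x_{t_1})\in\mu J_i+Q\Z$, and
$Q(x_{t_i}-x_{t_1})$ is within $1$ of $v_{t_i}-v_{t_1}$. So the condition
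holds if $v_{t_i}-v_{t_1}\equiv e_i\pmod Q$ for an integer $e_i$ with
$[e_i-1,e_i+1]\subseteq\mu J_i$. Conversely, the condition implies such a
congruence for an integer $e_i$ within distance $1$ of $\mu J_i$. In both
cases there are $\mu|J_i|+O(1)$ choices of $e_i$.

For given $e_2,\dots,e_r$, the number of tuples that satisfy these congruences
is $T_\delta(N)$, where $\delta$ is $(0,e_2,\dots,e_r)$ translated to have
least entry $0$. By Theorem \ref{thm:count}, this number is
$N\mu^{1-r}+o(N)$. Since $\mu<bL$, only finitely many $\delta$ occur as $N$
varies. The left side of (\ref{eq:corr}) is thus
$\prod_i|J_i|+O(1/L)+o(1)$, where the implied constant is independent of $L$.
Letting $N\to\infty$ and then $L\to\infty$ proves (\ref{eq:corr}).

For the last statement, choose $t<N$ uniformly and count the other points in
the arc $[x_t,x_t+s/N]$. By (\ref{eq:corr}) with every $J_i=[0,s]$, the $j$th
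factorial moment of this count tends to $s^j$. So the count is $0$ with
probability tending to $e^{-s}$.
\end{proof}

There are at most $k^3$ dictionary martingales of scale $k$, counting all
bases. We give each of them the \emph{weight} $k^{-5}$, so that the total
weight is
\begin{equation}\label{eq:weight}
W\le\sum_{k\ge16}k^{-2}<\frac1{15}.
\end{equation}
This already strengthens the theorem of \cite{ABM} on Martin-L\"of randomness.

\begin{corollary}
For each $b$ there is a base-$b$ martingale, exactly computable in nearly
linear time, that tends to infinity along every sequence that is not Poisson
generic. In particular, every polynomial-time random sequence is Poisson
generic.
\end{corollary}

\begin{proof}
Take $1+\sum_d k^{-5}(d-1)$, summed over the dictionary martingales of base
$b$. By (\ref{eq:weight}), this martingale is at least $k^{-5}d$ for each $d$.
It therefore tends to infinity along every sequence that does not resist. On a
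string of length $n$, only the scales $k\le(\log_2n)^2$ contribute, and Lemma
\ref{lem:state} gives the time bound.
\end{proof}

\section{Base Change}\label{sec:base}

For $w\in\Sigma_b^*$, the \emph{cell} $[w]_b$ is the half-open interval of
numbers in $[0,1)$ whose base-$b$ expansion begins with $w$. Its \emph{level}
is $|w|$. As in \cite{BMN,FN,LM}, we change base by regarding a martingale as
a measure.

\begin{construction}
Let $d$ be a dictionary martingale of base $b$ and scale $k$. Let $f_d$ be the
step function that equals $d(w)$ on $[w]_b$ for each $w$ of length $kb^k+k$,
and equals $0$ outside $[0,1)$. Let $\nu_d$ be the measure with density $f_d$.
For $y\in\{0,1\}^*$ define
\[
d^{(2)}(y)=2^{|y|}\nu_d([y]_2).
\]
\end{construction}

Then $\nu_d([w]_b)=b^{-|w|}d(w)$ for all $w$, and $d^{(2)}$ is a base-2
martingale. We need to evaluate $d^{(2)}$ along a string whose next bit
depends on the result of the evaluation.

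\begin{theorem}\label{thm:base}
There is a procedure with the following behavior. It is given $j\ge4$, a
dictionary martingale $d$ of scale $k\le j^2$, and the first $2^j$ bits of a
binary sequence $y$. It then receives further bits of $y$ one at a time. For
each $2^j\le n<2^{j+1}$, after receiving $y\upto n$ and before receiving the
next bit, it outputs $d^{(2)}((y\upto n)0)$ and $d^{(2)}((y\upto n)1)$ with
errors at most $4^{-j}$. Its total running time is $2^j\poly(j)$.
\end{theorem}

\begin{proof}
The interval $[y\upto n]_2$ may lie very close to a boundary between base-$b$
cells, or may straddle one. We never try to decide on which side it lies.
Instead we follow a group of adjacent cells, in the spirit of signed-digit
arithmetic \cite{Aviz}. The schedule of precisions below is in the spirit of
on-line multiplication \cite{FS}.

Put $n_0=2^j$, and recall that $b\le k\le j^2$. Let $P=C_0j$, where $C_0$ is a
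sufficiently large absolute constant. Compute a rational $\kappa\ge0$ of
$O(j)$ bits with $0\le\log_b2-\kappa\le2^{-j-1}$. For $n_0\le n<2n_0$ let
\[
t_n=\lfloor\kappa n\rfloor,\qquad \beta_n=b^{t_n}2^{-n}.
\]
Then $t_{n+1}-t_n\in\{0,1\}$ and $b^{-2}\le\beta_n\le1$. Also
$b^{t_n-t_m}\le b\,2^{n-m}$ for $m<n$.

Let $\xi_n$ be the left endpoint of $[y\upto n]_2$. We define integers $A_n$,
starting with $A_{n_0}=\lfloor b^{t_{n_0}}\xi_{n_0}\rfloor$. If $t_n=t_{n-1}$,
put $z_n=0$ and $A_n=A_{n-1}$. Otherwise put $A_n=bA_{n-1}+z_n$, where the
procedure chooses $z_n$ to be an integer within $1$ of
$b^{t_n}\xi_n-bA_{n-1}$. The procedure stores the $z_n$ but does not compute
the later $A_n$. Let $\alpha_n=b^{t_n}\xi_n-A_n$. We have
\begin{equation}\label{eq:inv}
b^{t_n}[y\upto n]_2-A_n=[\alpha_n,\alpha_n+\beta_n)\subseteq[-1,2].
\end{equation}
For $n=n_0$, and whenever $t_n$ increases, this holds because
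$|\alpha_n|\le1$. At the other steps it holds because the interval only
shrinks. It follows that $-b-1\le z_n\le2b+1$.

\begin{claim}\label{cl:track}
The integers $z_n$, and approximations of $\alpha_n$ and $\beta_n$ within
$2^{-P}$, can be computed as the bits arrive, in total time $2^j\poly(j)$.
\end{claim}

Let $\ell(n)$ be the largest power of $2$ that divides $n$. Put
$L=\lceil\log_2b\rceil+5$ and $p(n)=P+L\ell(n)$. We compute and store
$\alpha_n$ and $\beta_n$ with errors at most $2^{-p(n)}$. For $n=n_0$ we do
this by exact integer arithmetic, in time $2^j\poly(j)$.

For $n_0<n<2n_0$, write $\ell=\ell(n)$ and $m=n-\ell$. Then $m\ge n_0$ and
$\ell(m)\ge2\ell$. With
\[
B=b^{t_n-t_m},\qquad X=2^m(\xi_n-\xi_m)\in[0,1),\qquad
Z=\sum_{m<i\le n}z_ib^{t_n-t_i},
\]
we have $A_n=BA_m+Z$, and hence
\begin{equation}\label{eq:jump}
\alpha_n=B(\alpha_m+\beta_mX)-Z,\qquad \beta_n=B2^{-\ell}\beta_m .
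\end{equation}
Read the stored values of $\alpha_m$ and $\beta_m$ to only $P+2L\ell$ binary
places. The resulting errors are at most $2^{1-P-2L\ell}$. Evaluating
(\ref{eq:jump}) with these values gives errors at most
\[
4b\,2^{\ell}\,2^{-P-2L\ell}\le2^{-p(n)-1}.
\]
We round the results to $p(n)+1$ places and store them. If $t_n>t_{n-1}$, we
first evaluate the formula for $\alpha_n$ with the term $z_n$ omitted from
$Z$. This gives $b^{t_n}\xi_n-bA_{n-1}$ within $1/2$, and we take $z_n$ to be
the nearest integer.

The digits of $X$ are the last $\ell$ bits received. The integers $B$ and $Z$
have $O(L\ell)$ bits and are computed by binary splitting. So step $n$ takes
time $\ell(n)\poly(j)$. Since $\sum_{n_0\le n<2n_0}\ell(n)\le(j+1)2^j$, Claim
\ref{cl:track} follows.

\begin{claim}\label{cl:cells}
In total time $2^j\poly(j)$ we can maintain, in the sense of Lemma
\ref{lem:state}, the states of the eleven cells
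$b^{-t_n}[A_n+i,A_n+i+1)$, $|i|\le5$.
\end{claim}

Here a cell outside $[0,1)$ is marked as void, and all its subcells are void.
For $n=n_0$, convert each $A_{n_0}+i$ to base $b$ and apply Lemma
\ref{lem:state} to its at most $2^j$ digits. If $t_n=t_{n-1}$, nothing changes.
Otherwise
\[
A_n+i=b(A_{n-1}+i')+a,\qquad i'=\lfloor(z_n+i)/b\rfloor,\quad 0\le a<b .
\]
The bounds on $z_n$ give $-4\le i'\le5$. So each new state is obtained from
one of the old states by appending the digit $a$. Pointers have $O(j)$ bits,
and Claim \ref{cl:cells} follows.

It remains to produce the outputs. Let $a\in\{0,1\}$ and $I=[(y\upto n)a]_2$.
Then
\[
b^{t_n}I-A_n=\big[\alpha_n+a\beta_n/2,\ \alpha_n+(a+1)\beta_n/2\big).
\]
Using Claim \ref{cl:track}, replace each endpoint by a multiple of $b^{-P}$
within $3\cdot2^{-P}$ of it, and let $I'$ be the interval that then takes the
place of $I$. By (\ref{eq:inv}), $I'$ lies in the union of our eleven cells.
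It is a disjoint union of $O(bP)$ cells with levels between $t_n$ and $t_n+P$.
The state of each of these is reached from a maintained state by appending at
most $P$ digits. Thus we can compute $b^{t_n}\nu_d(I')$ exactly in time
$\poly(j)$. Since $f_d\le1+k^{10}$,
\[
\big|b^{t_n}\nu_d(I')-b^{t_n}\nu_d(I)\big|\le6\cdot2^{-P}(1+k^{10}).
\]
Finally, $d^{(2)}((y\upto n)a)=(2/\beta_n)\,b^{t_n}\nu_d(I)$. We know
$\beta_n\ge j^{-4}$ within $2^{-P}$, so we obtain this value with error
$2^{-P}\poly(j)$. This is at most $4^{-j}$ by the choice of $C_0$.
\end{proof}

\section{Absolutely Poisson Generic Numbers}\label{sec:main}

We now diagonalize against the dictionary martingales of all bases. For
$j\ge4$ let $\D_j$ be the set of dictionary martingales of scale at most
$j^2$. It has at most $j^8$ members. Writing $k(d)$ for the scale of $d$,
define the base-2 martingale
\[
\Phi_j=\sum_{d\in\D_j}k(d)^{-5}\,d^{(2)}.
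\]

\begin{construction}\label{con:main}
We define a binary sequence $y$, beginning with $y\upto16=0^{16}$. In phase
$j=4,5,\dots$, start the procedure of Theorem \ref{thm:base} on $y\upto2^j$
for every $d\in\D_j$. For $n=2^j,\dots,2^{j+1}-1$, use the outputs to estimate
$\Phi_j((y\upto n)0)$ and $\Phi_j((y\upto n)1)$. Append to $y$ the bit with
the smaller estimate, choosing $0$ in a tie, and pass this bit to all the
procedures.
\end{construction}

\begin{lemma}\label{lem:phi}
For all $j\ge4$ and $2^j\le n\le2^{j+1}$, we have $\Phi_j(y\upto n)<1$.
\end{lemma}

\begin{proof}
In phase $j$ each estimate has error at most $\epsilon=4^{-j}W$. So the true
value at the chosen extension exceeds the true value at the other extension by
at most $2\epsilon$. The average of these two values is $\Phi_j(y\upto n)$.
Hence one step increases $\Phi_j$ by at most $\epsilon$, and the whole phase
increases it by at most $2^{-j}W$.

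Suppose that $d$ first appears in phase $j$, and let $n=2^j$. Then
$s_{k(d)}=n$, so $d$ equals $1$ on all strings of length $n$. The interval
$[y\upto n]_2$ is covered by base-$b$ cells of level $n$ whose total length is
at most $2^{-n}+2b^{-n}\le3\cdot2^{-n}$. Therefore $d^{(2)}(y\upto n)\le3$.
The introduction of new martingales thus contributes at most $3W$ over all
phases. Altogether $\Phi_j(y\upto n)\le3W+W\sum_{i\ge4}2^{-i}$, which is less
than $1$ by (\ref{eq:weight}).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Construction \ref{con:main} outputs, in time $n\polylog(n)$, the first $n$
bits of the binary expansion of a real number $x$ with the following
properties for every integer $b\ge2$.
\begin{enumerate}
\item The base-$b$ expansion of $x$ is Poisson generic.
\item The sequence $(b^tx\bmod1)_{t\ge0}$ has Poissonian correlations of all
orders, and its normalized gaps have the exponential limiting distribution.
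\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:base}, phase $j$ takes time $2^j\poly(j)$. The $n$th bit
is produced in a phase with $2^j<n$, which gives the time bound.

Let $x$ be the real number with binary digits $y$. It lies in the closure of
every interval $I_n=[y\upto n]_2$. Choose a side of $x$, left or right, on
which at least half of $I_n$ lies for infinitely many $n$. Given $b$, let $S$
be the base-$b$ expansion of $x$ for which every cell $[S\upto t]_b$ contains
an open interval adjacent to $x$ on that side.

Let $d$ be a dictionary martingale of base $b$ and scale $k$. The density
$f_d$ equals $d(S)$ on an open interval adjacent to $x$ on the chosen side. So
there are arbitrarily large $n$ with $d^{(2)}(y\upto n)\ge d(S)/2$. By Lemma
\ref{lem:phi}, $d^{(2)}(y\upto n)\le k^5$ for all large $n$. Hence
$d(S)\le2k^5$, and $S$ resists the dictionary martingales.

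By Corollary \ref{cor:pg}, $S$ is Poisson generic. In particular $x$ is
irrational, so $S$ is its only base-$b$ expansion and $y$ is its only binary
expansion. Corollary \ref{cor:corr} gives the second property.
\end{proof}

\section{A Formula for One Base}\label{sec:formula}

When only one base is required, the greedy choices can be replaced by a fixed
rule. We concatenate the outputs of a shift register whose taps change at
every step. The taps are defined from residues modulo primes so that different
tap sets overlap little, as in a superimposed code \cite{KS}.

\begin{construction}\label{con:formula}
Fix $b\ge2$. For integers $m\ge2$ and $z\ge0$, let
\[
\Theta(m,z)=\{p^2+(z\bmod p) : p\text{ is prime and }p^2+p\le m\}.
\]
For $0\le j<m$ and a \emph{seed} $a\in\Sigma_b^m$, the \emph{block} $B(m,j,a)$
is the string $u_0\cdots u_{m^2-1}$ that begins with $a$ and satisfies
\begin{equation}\label{eq:lfsr}
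u_{q+m}\equiv u_q+\sum_{\theta\in\Theta(m,\;m^5+jm^3+qm)}u_{q+\theta}\pmod b
\qquad(0\le q<m^2-m).
\end{equation}
Let $S_b$ be the concatenation of all the blocks, in lexicographic order of
$(m,j,a)$.
\end{construction}

\begin{theorem}
For each $b\ge2$, the sequence $S_b$ is Poisson generic, and its $n$th digit
is computable in time $\polylog(n)$.
\end{theorem}

\begin{proof}
Call the blocks with a given $m$ a \emph{stage}, and the blocks with given $m$
and $j$ a \emph{run}. Their total lengths are $m^3b^m$ and $m^2b^m$,
respectively. The block that contains digit $n$ has $m=O(\log n)$ and is found
by arithmetic on $O(\log n)$-bit integers. Running (\ref{eq:lfsr}) then gives
the time bound.

Fix $E$, let $k$ be large, and put $Q=b^k$. A stage $m\ge3$ that meets $QE$
satisfies $(m-1)^3b^{m-1}=O(Q)$, and so $m\le k-2\log_bk$. The stages with
$m<k-5\log_bk$ have total length $O(Q/k^2)$. In each other stage that meets
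$QE$, a run has length $O(Q/k)$.

Keep a position $t$ if it belongs to a run that lies entirely in $QE$, that
run has $m\ge k-5\log_bk$, and the window of length $k$ at $t$ lies within one
block. This discards $O(Q/k)$ of the positions in $QE$, so it changes
$X_{k,E}(w)$ for only $O(Q/k)$ strings $w$. It therefore suffices to treat the
number $X'(w)$ of kept positions at which $w$ occurs.

All taps lie strictly between $0$ and $m$, so each step of (\ref{eq:lfsr})
permutes the $b^m$ possible contents of the register. Fix a kept run $(m,j)$
and an offset $0\le h\le m^2-k$. As the seed varies, the window at offset $h$
therefore runs exactly once through the strings $w=w_0\cdots w_{k-1}$ at which
the $k-m$ linear forms
\begin{equation}\label{eq:forms}
w_{i+m}-w_i-\sum_{\theta\in\Theta(m,z)}w_{i+\theta},\qquad
z=m^5+jm^3+(h+i)m,\quad 0\le i<k-m,
\end{equation}
vanish modulo $b$. For uniformly random $w$, call this event $A_{m,j,h}$. Then
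$X'$ is the number of these events that occur. Each has probability
$b^{m-k}\le k^{-2}$. The probabilities add up to the number of kept positions
divided by $Q$, which tends to $|E|$.

\begin{claim}\label{cl:indep}
For fixed $r$ and large $k$, any $r$ of the events $A_{m,j,h}$ are
independent.
\end{claim}

The $r$ events involve at most $5r\log_bk$ forms (\ref{eq:forms}). Label each
form by the integer $z+i$. This label lies in $[m^5,m^5+m^4)$, so it
determines $m$. Since $i<m$ and $h+i<m^2$, it then determines $j$, $h+i$, and
$i$. The labels are thus distinct, and they are less than $k^5$.

Let $p\in[\sqrt k/4,\sqrt k/2]$ be prime. For large $k$ we have $i<p$ and
$(p+1)^2\le m$ in every form. Hence each form contains exactly one variable
with index in $[p^2,(p+1)^2)$. That variable has index $i+p^2+(z\bmod p)$ and
coefficient $-1$. Two forms can share it only if $p$ divides the difference of
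their labels, and for a given pair of forms this happens for at most ten such
primes. The number of available primes is of order $\sqrt k/\log k$, while the
number of forms is $O(\log k)$. So each form contains a variable, with
coefficient $-1$, that occurs in no other form. Conditioning on the remaining
variables shows that the values of the forms are independent and uniform
modulo $b$. This proves Claim \ref{cl:indep}.

By the claim, the $r$th factorial moment of $X'$ is the sum, over ordered
$r$-tuples of distinct events, of the product of their probabilities. Since
the largest probability tends to $0$, this sum tends to $|E|^r$. The method of
moments now gives (\ref{eq:pg}).
\end{proof}

\section{Open Problem}\label{sec:open}

The two constructions have different strengths. Construction
\ref{con:formula} gives direct access to each digit, but we have proved
nothing about the resulting number in other bases. Construction \ref{con:main}
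works in every base, but each of its bits is chosen using all the earlier
ones. Is there an absolutely Poisson generic number whose $n$th bit can be
computed from the binary representation of $n$ in time $\polylog(n)$?

\end{document}
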